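\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\dn}{\!\downarrow\!}
\DeclareMathOperator{\hocolim}{hocolim}

\title{A path object for bicategorical homotopy pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cegarra, Heredia, and Remedios extended Quillen's Theorem B to the comma bicategory of a lax functor and an oplax functor. We give a short proof of their theorem, converse included. It uses a simplicial set that joins the lax nerve of a bicategory to its oplax nerve and behaves as a space of paths. The pieces of this simplicial set are nerves of ordinary categories, so the central step becomes an ordinary adjunction.
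\end{abstract}

\maketitle

\section{Introduction and summary}

The \emph{homotopy-fibre product} of two maps of spaces $X\to B\leftarrow Y$ is
$$X\times^{\mathrm h}_BY=X\times_BB^I\times_BY.$$
It differs from the fibre product in that an equality in $B$ has been replaced by a path. For functors $F:\A\to\B\leftarrow\A':F'$ between small categories, one replaces the equality by an arrow $Fa\to F'a'$ and obtains the comma category $F\dn F'$. Quillen's Theorem B \cite{Q} gives a condition under which the categories $F\dn b$ model the homotopy fibres of the map $\BB F$ of classifying spaces. Barwick and Kan \cite{BK} showed that, under the same condition, $F\dn F'$ models $\BB\A\times^{\mathrm h}_{\BB\B}\BB\A'$.

Theorem B was carried over to 2-functors by Cegarra \cite{C}, and to lax functors between bicategories by Calvo, Cegarra, and Heredia \cite{CCH}. Our subject is the general form due to Cegarra, Heredia, and Remedios \cite[Theorem 3.1]{CHR}, which is Theorem \ref{main} below. For a lax functor $F$ and an oplax functor $F'$ with the same target bicategory $\B$, it says:

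\medskip
$\bullet$ \emph{There is a comparison map $\BB(F\dn F')\to\BB\A\times^{\mathrm h}_{\BB\B}\BB\A'$.}

\smallskip
$\bullet$ \emph{This map is a homotopy equivalence if every $1$-cell $b_0\to b_1$ of $\B$ induces a homotopy equivalence $\BB(F\dn b_0)\to\BB(F\dn b_1)$, or if every such $1$-cell induces a homotopy equivalence $\BB(b_1\dn F')\to\BB(b_0\dn F')$.}

\smallskip
$\bullet$ \emph{Each of these hypotheses is necessary for the conclusion to hold as the other functor ranges over the objects of $\B$.}
\medskip

The proof in \cite{CHR} restricts one of the two functors to simplices and compares the resulting bicategories by explicit pseudo-transformations. It needs the theorem that transformations induce homotopies, and it needs the equivalences between the nerves of a bicategory \cite{CCG} to be natural for lax and for oplax functors, which takes a long appendix. Two later proofs treat higher categories. Ara \cite{A} handles strict $\infty$-categories, using the sesquifunctoriality of the comma construction and contractions of Street's orientals. Heine \cite[Theorem 4.4.5]{H} handles weak ones, using the theory of cocartesian fibrations. Neither result is stated for lax and oplax functors.

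Here we restrict \emph{both} functors to simplices. If $x:[p]\to\B$ is lax and $y:[q]\to\B$ is oplax, then $x\dn y$ is an ordinary category. The nerves of these categories are the pieces of a simplicial set $\M\B$, the \emph{mixed nerve}, which projects to the lax nerve $\Delta\B$ and to the oplax nerve $\nabla\B$. We show:

\medskip
$\bullet$ \emph{Both projections $\Delta\B\leftarrow\M\B\to\nabla\B$ are weak equivalences.}

\smallskip
$\bullet$ \emph{The strict fibre product $\Delta\A\times_{\Delta\B}\M\B\times_{\nabla\B}\nabla\A'$ has the homotopy type of $\BB(F\dn F')$.}
\medskip

Thus $\M\B$ plays the part of $B^I$, and all three assertions can be read off from one strictly commutative, self-dual diagram. The bicategorical work consists of one adjunction (Lemma \ref{adj}) and one contraction (Lemma \ref{con}). No pseudo-transformation is constructed, and the comparison of $\Delta\B$ with $\nabla\B$ comes out of the argument. The homotopy theory required is Quillen's lemma together with standard facts on homotopy colimits.

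Several ideas are borrowed. Resolving a functor from two sides goes back to Quillen's proofs of Theorems A and B. The test on simplices in Lemma \ref{fib} is found in \cite{R,CPS} and \cite[Lemma 2.1]{CHR}. Viewing the fibre over a simplex as a comma bicategory, and retracting it onto the first vertex, is the strategy of \cite[Lemmas 2.2 and 3.3]{CHR}. Lemma \ref{con} is a form of \cite[Lemma 5.2]{CCH}; its proof uses the usual cylinder, as in \cite[Proposition 7.1]{CCG}, and a terminal-object criterion familiar from Chiche's work \cite{Ch}. What we need of these results is proved below. Our contribution is the mixed nerve and its use as a path object.

Section \ref{prep} sets up the constructions and Section \ref{proof} proves the theorem. A short appendix shows that the choice of model for the classifying space does not matter.

\section{Preparation: Comma constructions and nerves}\label{prep}

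\subsection{Homotopy pullbacks.}
Spaces have the homotopy type of CW-complexes. Geometric realization identifies their homotopy category $\Ho$ with that of simplicial sets. A square of spaces filled by a homotopy is a \emph{homotopy pullback} if the induced \emph{whisker map}, from its initial corner to the homotopy-fibre product, is a homotopy equivalence \cite{M}. A commutative square of simplicial sets is \emph{homotopy cartesian} if its realization, with the constant homotopy, is a homotopy pullback.

\begin{lemma}\label{transport}
Let $Q$ be a commutative square of spaces, and let $Q'$ be a square of spaces and maps which is isomorphic to $Q$ as a diagram in $\Ho$. Then $Q'$ can be filled by a homotopy in such a way that it is a homotopy pullback if and only if $Q$ is.
\end{lemma}

\begin{proof}
Let $Z,X,Y,B$ be the corners of $Q$, and use primes for those of $Q'$. The isomorphism, with a choice of homotopies, gives a homotopy equivalence $X\times^{\mathrm h}_BY\to X'\times^{\mathrm h}_{B'}Y'$ over $X\times Y\to X'\times Y'$. The composite
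$$Z'\simeq Z\to X\times^{\mathrm h}_BY\simeq X'\times^{\mathrm h}_{B'}Y'$$
lifts the given map $Z'\to X'\times Y'$ up to homotopy. The projection onto $X'\times Y'$ is a fibration, so this composite can be deformed to a strict lift. A strict lift is exactly the whisker map of a homotopy filling $Q'$.
\end{proof}

For a simplicial map $g:Z\to X$ and a simplex $x:\Delta[p]\to X$, put $Z|_x=\Delta[p]\times_XZ$. This is a functor on the category $\mathcal S(X)$ of simplices of $X$. Call $g$ \emph{locally constant} if $Z|_{x\sigma}\to Z|_x$ is a weak equivalence for all $x$ and all $\sigma:[m]\to[p]$. Write $\N$ for the nerve of a category. Besides the homotopy invariance of homotopy colimits, we quote two classical facts.

\begin{itemize}
\item[(H1)] The natural map $\hocolim_{x\in\mathcal S(X)}Z|_x\to Z$ is a weak equivalence \cite[Lemma IV.5.2]{GJ}.
\item[(H2)] (Quillen's lemma.) If a diagram $D$ of simplicial sets on a category $\mathcal I$ takes all arrows to weak equivalences, then each $D(i)$ maps by a weak equivalence to the homotopy fibre of $\hocolim D\to\N\mathcal I$ over $i$ \cite[\S1]{Q}, \cite[Lemma IV.5.7]{GJ}.
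\end{itemize}

\begin{lemma}\label{fib}
$(i)$ A map $Z\to Z'$ over $X$ is a weak equivalence if all the maps $Z|_x\to Z'|_x$ are.

$(ii)$ If $g:Z\to X$ is locally constant, then its pullback square along any map $f:X'\to X$ is homotopy cartesian.
\end{lemma}

\begin{proof}
Part $(i)$ follows from (H1). For $(ii)$, (H1) and the contractibility of $\Delta[p]$ connect $g$ to $\hocolim Z|_x\to\N\mathcal S(X)$ by a zigzag of weak equivalences, compatibly with pullback. The same applies to $Z'=X'\times_XZ\to X'$, which is also locally constant. By (H2), the map between the homotopy fibres over $x'$ and $fx'$ is identified with the isomorphism $Z'|_{x'}\cong Z|_{fx'}$.
\end{proof}

\subsection{Conventions on bicategories.}
Bicategories \cite{B} are small, and a category is a bicategory with only identity 2-cells. Vertical composition is written $\cdot$, and horizontal composition is written $\circ$ or by juxtaposition. We leave associativity and unit constraints out of formulas, as coherence allows \cite{MP}. A lax functor $F$ has structure 2-cells $\widehat F:Fv\circ Fu\Rightarrow F(vu)$ and $\widehat F:1\Rightarrow F1$; those of an oplax functor are reversed. A \emph{$2$-functor} preserves all the structure strictly.

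A lax functor $x:[p]\to\B$ thus consists of objects $x_i$, 1-cells $x_{ij}:x_i\to x_j$ for $i\le j$, and 2-cells $\widehat x_{ijk}:x_{jk}x_{ij}\Rightarrow x_{ik}$ and $\widehat x_i:1\Rightarrow x_{ii}$, such that
\begin{gather}
\widehat x_{ikl}\cdot(1\circ\widehat x_{ijk})=\widehat x_{ijl}\cdot(\widehat x_{jkl}\circ1),\label{ass}\\
\widehat x_{iij}\cdot(1\circ\widehat x_i)=1=\widehat x_{ijj}\cdot(\widehat x_j\circ1).\label{unit}
\end{gather}
It is \emph{normal} if each $\widehat x_i$ is an identity. An object $b$ is regarded as the normal functor $b:[0]\to\B$, which is both lax and oplax.

\subsection{Comma bicategories.}
Throughout, $F:\A\to\B$ is lax and $F':\A'\to\B$ is oplax. The bicategory $F\dn F'$ of \cite{CHR} has the following cells.

$\bullet$ An \emph{object} is a triple $(a,f,a')$ with $f:Fa\to F'a'$.

$\bullet$ A \emph{$1$-cell} $(a_0,f_0,a'_0)\to(a_1,f_1,a'_1)$ is a triple $(u,\beta,u')$ with $u:a_0\to a_1$, $u':a'_0\to a'_1$ and $\beta:F'u'\circ f_0\Rightarrow f_1\circ Fu$.

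$\bullet$ A \emph{$2$-cell} $(u,\beta,u')\Rightarrow(v,\gamma,v')$ is a pair $(\alpha:u\Rightarrow v,\ \alpha':u'\Rightarrow v')$ with $(1\circ F\alpha)\cdot\beta=\gamma\cdot(F'\alpha'\circ1)$.

The composite of two 1-cells is $(u_2u_1,\beta_2\circledcirc\beta_1,u'_2u'_1)$, where $\beta_2\circledcirc\beta_1$ is
$$F'(u'_2u'_1)\,f_0\Rightarrow F'u'_2\,F'u'_1\,f_0\Rightarrow F'u'_2\,f_1\,Fu_1\Rightarrow f_2\,Fu_2\,Fu_1\Rightarrow f_2\,F(u_2u_1).$$
The identity at $(a,f,a')$ is $(1,\iota_f,1)$, where $\iota_f$ is $F'1\circ f\Rightarrow f\Rightarrow f\circ F1$. Compositions of 2-cells and constraints are taken componentwise. The projections $P:F\dn F'\to\A$ and $P':F\dn F'\to\A'$ are 2-functors. \emph{If $\A$ and $\A'$ are categories, then so is $F\dn F'$.}

We write $\B\dn F'$ for $1_\B\dn F'$, and similarly on the other side. A 1-cell $p:b_0\to b_1$ induces 2-functors
$$p_*:F\dn b_0\to F\dn b_1,\qquad p^*:b_1\dn F'\to b_0\dn F',$$
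given by $f\mapsto pf$, $\beta\mapsto1_p\circ\beta$, and by $f\mapsto fp$, $\beta\mapsto\beta\circ1_p$, respectively.

\subsection{The mixed nerve.}
The $n$-simplices of the \emph{geometric nerves} $\Delta\C$ and $\nabla\C$ of a bicategory are the lax and the oplax functors $[n]\to\C$, respectively \cite{CCG}. Lax functors act on $\Delta$ and oplax functors act on $\nabla$, by composition. On categories both nerves equal $\N$.

The \emph{mixed nerve} $\M(F,F')$ is the simplicial set whose $n$-simplices are the triples $(x,s,y)$ in which
\begin{itemize}
\item[-] $x:[n]\to\A$ is lax and $y:[n]\to\A'$ is oplax;
\item[-] $s:[n]\to Fx\dn F'y$ is an ordinary functor with $Ps=P's=1_{[n]}$.
\end{itemize}
So $s$ is a compatible family of 1-cells $f_i:Fx_i\to F'y_i$ and 2-cells $\beta_{ij}:F'y_{ij}\circ f_i\Rightarrow f_j\circ Fx_{ij}$. The simplicial operators restrict all these data, and there are projections
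$$\xymatrix{\Delta\A&\M(F,F')\ar[l]_-{\pi}\ar[r]^-{\pi'}&\nabla\A'.}$$
Put $\M\C=\M(1_\C,1_\C)$. This construction and its projections are natural for 2-functors.

The condition on $s$ involves only $Fx$ and $F'y$. Hence, for any lax $G:\C\to\A$ and oplax $G':\C'\to\A'$,
\begin{equation}\label{base}
\M(FG,F'G')=\Delta\C\times_{\Delta\A}\M(F,F')\times_{\nabla\A'}\nabla\C'.
\end{equation}

\begin{lemma}\label{pieces}
For simplices $x$ of $\Delta\A$ and $y$ of $\nabla\A'$, there are natural identifications, compatible with the projections,
$$\M(F,F')|_x=\nabla(Fx\dn F'),\qquad \Delta(F\dn F')|_x=\Delta(Fx\dn F'),$$
$$\nabla(Fx\dn F')|_y=\N(Fx\dn F'y).$$
\end{lemma}

\begin{proof}
Consider a lax $z:[n]\to\A$, a lax or oplax $w:[n]\to\A'$, and 1-cells $(z_{ij},\beta_{ij},w_{ij}):(z_i,f_i,w_i)\to(z_j,f_j,w_j)$ of $F\dn F'$. Put
$$\gamma_{ijk}=(1\circ F\widehat z_{ijk})\cdot(\beta_{jk}\circledcirc\beta_{ij}),\qquad\gamma_i=(1\circ F\widehat z_i)\cdot\iota_{f_i}.$$
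For oplax $w$, these data form a simplex of $\M(F,F')$ exactly when
$$\beta_{ik}=\gamma_{ijk}\cdot(F'\widehat w_{ijk}\circ1),\qquad\beta_{ii}=\gamma_i\cdot(F'\widehat w_i\circ1).$$
If $\A$ is a category, this says that $(1,\widehat w_{ijk})$ and $(1,\widehat w_i)$ are 2-cells of $F\dn F'$. They then satisfy the oplax axioms, because these are checked componentwise. So $\M(F,F')=\nabla(F\dn F')$ whenever $\A$ is a category. With \eqref{base}, this gives the first and third identifications.

For lax $w$, the data form a simplex of $\Delta(F\dn F')$ exactly when
$$\beta_{ik}\cdot(F'\widehat w_{ijk}\circ1)=\gamma_{ijk},\qquad\beta_{ii}\cdot(F'\widehat w_i\circ1)=\gamma_i.$$
These equations involve $F$ and $z$ only through the lax functor $Fz$. This gives the second identification.
\end{proof}

\subsubsection*{Duality}
Let $\C^\circ$ be $\C$ with its 1-cells and 2-cells reversed. This operation exchanges lax and oplax functors. Reversing the order of vertices as well, we have
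$$(F\dn F')^\circ=F'^\circ\dn F^\circ,\quad\Delta(\C^\circ)=(\nabla\C)^{\mathrm{op}},\quad\M(F'^\circ,F^\circ)=\M(F,F')^{\mathrm{op}}.$$
It exchanges $\pi$ with $\pi'$, and $p_*$ with $p^*$. This is what ``dually'' refers to below.

\subsection{Classifying spaces.}
We take $\BB\C=|\Delta\C|$, and $\BB F=|\Delta F|$ for a lax functor $F$. Corollary \ref{path}, whose proof is purely simplicial, shows that both projections of $\M\C$ are weak equivalences. They give an isomorphism in $\Ho$, natural for 2-functors,
$$\kappa=\pi\pi'^{-1}:\nabla\C\to\Delta\C.$$
For an oplax functor $F'$, let $\BB F'$ be a map representing $\kappa\,\nabla F'\,\kappa^{-1}$. On 2-functors the two definitions agree up to homotopy.

Other conventions lead to the same maps, by the following lemma. It is proved in the Appendix and is not used in Section \ref{proof}.

\begin{lemma}\label{model}
Let $\C\mapsto\BB'\C\in\Ho$ be functorial for lax functors and for oplax functors, the two actions agreeing on $2$-functors. If isomorphisms $\BB'\C\cong\BB\C$ in $\Ho$ are natural for $2$-functors, then they are natural for all lax and all oplax functors.
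\end{lemma}

In \cite{CHR} the classifying space is defined through the pseudo-simplicial nerve, and the theorem is formulated for a functorial extension $\BB'$ of that construction to lax and oplax functors. By \cite[Theorem 6.1]{CCG}, this space is homotopy equivalent to $|\Delta\C|$. The equivalence is induced by two maps into the simplicial category of lax simplices and icons: one composes strings of 1-cells, and the other is the inclusion of $\Delta\C$. Both commute with 2-functors, so Lemma \ref{model} applies. Our proof uses only the image in $\Ho$ of the square \eqref{square} below, and therefore it also proves the theorem with the conventions of \cite{CHR}.

\section{Homotopy pullbacks from comma bicategories}\label{proof}

As in \cite{CHR}, we say that
\begin{itemize}
\item[(B$_l$)] the lax functor $F$ \emph{has property} B$_l$ if $\BB p_*:\BB(F\dn b_0)\to\BB(F\dn b_1)$ is a homotopy equivalence for every 1-cell $p:b_0\to b_1$ of $\B$;
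\item[(B$_o$)] the oplax functor $F'$ \emph{has property} B$_o$ if $\BB p^*:\BB(b_1\dn F')\to\BB(b_0\dn F')$ is a homotopy equivalence for every such $p$.
\end{itemize}

\begin{theorem}[Cegarra, Heredia, and Remedios]\label{main}
Let $F:\A\to\B$ be a lax functor and $F':\A'\to\B$ an oplax functor between bicategories.

$(i)$ There is a homotopy $\BB F\,\BB P\Rightarrow\BB F'\,\BB P'$ filling the square
\begin{equation}\label{square}
\begin{array}{c}\xymatrix{\BB(F\dn F')\ar[r]^-{\BB P'}\ar[d]_{\BB P}\ar@{}[rd]|{\Rightarrow}&\BB\A'\ar[d]^{\BB F'}\\ \BB\A\ar[r]_{\BB F}&\BB\B.}\end{array}
\end{equation}

$(ii)$ With this homotopy, \eqref{square} is a homotopy pullback if $F$ has property $\mathrm B_l$ or $F'$ has property $\mathrm B_o$. In that case, objects $a$, $a'$ with $Fa=F'a'$ give a Mayer--Vietoris exact sequence, based at $(a,1,a')$ and its images,
$$\cdots\to\pi_{n+1}\BB\B\to\pi_n\BB(F\dn F')\to\pi_n\BB\A\times\pi_n\BB\A'\to\pi_n\BB\B\to\cdots,$$
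which ends with $\pi_1\BB\B\to\pi_0\BB(F\dn F')\to\pi_0(\BB\A\times\BB\A')$.

$(iii)$ If \eqref{square} is a homotopy pullback for every $F'=b:[0]\to\B$, then $F$ has property $\mathrm B_l$. If it is a homotopy pullback for every $F=b:[0]\to\B$, then $F'$ has property $\mathrm B_o$.
\end{theorem}

We begin with the two bicategorical lemmas. Let $x:[p]\to\B$ be lax. A 1-cell $(i,f,a')\to(j,g,c')$ of $x\dn F'$ requires $i\le j$, and is a pair $(\beta,u')$ with $\beta:F'u'\circ f\Rightarrow g\circ x_{ij}$. Define
$$\xymatrix{x_i\dn F'\ar[r]^{J_i}&x\dn F'\ar[r]^{R}&x_0\dn F'}$$
on objects and 1-cells by
\begin{align*}
J_i(f,a')&=(i,f,a'),&J_i(\beta,u')&=\big((1\circ\widehat x_i)\cdot\beta,\ u'\big),\\
R(i,f,a')&=(f\circ x_{0i},a'),&R(\beta,u')&=\big((1\circ\widehat x_{0ij})\cdot(\beta\circ1),\ u'\big).
\end{align*}
On 2-cells, both keep the component in $\A'$.

\begin{lemma}\label{adj}
$J_i$ and $R$ are $2$-functors over $\A'$, and $RJ_i=x_{0i}^*$. The maps $\nabla J_0$ and $\nabla R$ are weak equivalences.
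\end{lemma}

\begin{proof}
Take composable 1-cells $(\beta_1,u'_1)$, $(\beta_2,u'_2)$ over $i\le j\le k$, going from $f$ to $h$. By interchange, $R(\beta_2\circledcirc\beta_1)$ and $R\beta_2\circledcirc R\beta_1$ begin with the same 2-cell
$$F'(u'_2u'_1)\,f\,x_{0i}\Rightarrow h\,x_{jk}\,x_{ij}\,x_{0i},$$
and continue to $h\,x_{0k}$ by the two sides of \eqref{ass}. So they are equal. For composable 1-cells of $x_i\dn F'$ ending at $h$, the 2-cells $J_i(\beta_2\circledcirc\beta_1)$ and $J_i\beta_2\circledcirc J_i\beta_1$ are $\beta_2\circledcirc\beta_1$ followed by $h\Rightarrow h\,x_{ii}$ and by $h\Rightarrow h\,x_{ii}\,x_{ii}\Rightarrow h\,x_{ii}$, respectively. These agree by \eqref{unit}. Identities are preserved by $J_i$ by definition, and by $R$ because $\widehat x_{0ii}\cdot(\widehat x_i\circ1)=1$. The same equation gives $RJ_i=x_{0i}^*$. The remaining axioms concern only the components in $\A'$, which are unchanged.

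Suppose that $\A'$ is a category, so that $J_0$ and $R$ are ordinary functors. An arrow $J_0(e,c')\to(i,f,a')$ and an arrow $(e,c')\to R(i,f,a')$ are the same thing, namely a pair
$$(\beta:F'u'\circ e\Rightarrow f\circ x_{0i},\ \ u':c'\to a').$$
This identification is natural in $(i,f,a')$ by the definition of $R$, and in $(e,c')$ because $\widehat x_{00i}\cdot(1\circ\widehat x_0)=1$. Hence $J_0\dashv R$, and both functors induce weak equivalences on nerves.

For general $\A'$, restrict $\nabla J_0$ and $\nabla R$ over a simplex $y$ of $\nabla\A'$. By Lemma \ref{pieces}, the restrictions are the nerves of the adjoint functors $x_0\dn F'y\rightleftarrows x\dn F'y$. Now apply Lemma \ref{fib}$(i)$.
\end{proof}

\begin{lemma}\label{con}
For every object $b$ of $\B$, the simplicial set $\nabla(b\dn\B)$ is contractible.
\end{lemma}

\begin{proof}
Put $\C=b\dn\B$ and $o=(1_b,b)$. For an object $c=(g,b')$, the category $\C(o,c)$ is the slice of $\B(b,b')$ over $g$, so it has a terminal object $t_c$. For $u:c\to d$ in $\C$, let $\theta_u:u\,t_c\Rightarrow t_d$ be the unique 2-cell. Define $K:[1]\times\C\to\C$ by $K(0,c)=o$, $K(1,c)=c$, and
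$$K(00,u)=1_o,\qquad K(01,u)=u\,t_c,\qquad K(11,u)=u.$$
A 2-cell $\alpha:u\Rightarrow\bar u$ goes to $1$, $\alpha\circ1$ and $\alpha$ in the three cases. The structure 2-cells are identities, except for
$$1_v\circ\theta_u:\ K(01,vu)=v\,u\,t_c\ \Rightarrow\ v\,t_d=K(01,v)\circ K(00,u).$$
The axioms for an oplax functor reduce to
$$\theta_{\bar u}\cdot(\alpha\circ1)=\theta_u,\qquad\theta_{1}=1,\qquad\theta_v\cdot(1_v\circ\theta_u)=\theta_{vu},$$
which hold because they equate 2-cells into a terminal object. Then $\nabla K:\Delta[1]\times\nabla\C\to\nabla\C$ is a homotopy from a constant map to the identity.
\end{proof}

\begin{corollary}\label{path}
The maps $\pi:\M(F,1_\B)\to\Delta\A$ and $\pi':\M(1_\B,F')\to\nabla\A'$ are weak equivalences. In particular, so are both projections of $\M\C$, for every bicategory $\C$.
\end{corollary}

\begin{proof}
Over a $p$-simplex $x$, the map $\pi$ is $\nabla(Fx\dn\B)\to\Delta[p]$. Its source is equivalent to $\nabla(Fx_0\dn\B)$ by Lemma \ref{adj}, and so is contractible by Lemma \ref{con}. Thus $\pi$ is a weak equivalence by Lemma \ref{fib}$(i)$. The statement for $\pi'$ is dual.
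\end{proof}

We can now compare the mixed nerve with the comma bicategory. By Lemma \ref{pieces}, $\M(F,F')$ and $\Delta(F\dn F')$ are assembled from the two nerves of the same bicategories $Fx\dn F'$, and these nerves have just been shown to be equivalent.

\begin{lemma}\label{comp}
There is an isomorphism $\lambda:\M(F,F')\to\Delta(F\dn F')$ in $\Ho$ such that $\Delta P\,\lambda=\pi$ and $\Delta P'\,\lambda=\kappa\pi'$.
\end{lemma}

\begin{proof}
The bicategories $\C_x=Fx\dn F'$ form a diagram of 2-functors indexed by $\mathcal S(\Delta\A)$. Let $W=\hocolim_x\M\C_x$. Corollary \ref{path}, Lemma \ref{pieces} and (H1) give weak equivalences
$$\rho:W\to\hocolim_x\nabla\C_x\to\M(F,F'),\qquad\tau:W\to\hocolim_x\Delta\C_x\to\Delta(F\dn F').$$
Put $\lambda=\tau\rho^{-1}$.

The projections $P':\C_x\to\A'$ induce a map $h:W\to\M\A'$ with $\pi'h=\pi'\rho$ and $\pi h=\Delta P'\,\tau$. Therefore $\Delta P'\,\tau=\kappa\pi'h=\kappa\pi'\rho$ in $\Ho$.

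The maps $\Delta P\,\tau$ and $\pi\rho$ are induced by the two composites
$$\xymatrix{\M\C_x\ar[r]^{\M P}&\M[p]\ar@<2pt>[r]^{\pi}\ar@<-2pt>[r]_{\pi'}&\Delta[p]\ar[r]^{x}&\Delta\A.}$$
Here $\M[p]$ is the nerve of the poset of pairs $i\le j$ in $[p]$, and its projections are $(i,j)\mapsto i$ and $(i,j)\mapsto j$. The inequality $i\le j$ is a homotopy between them, natural in $[p]$. Hence $\Delta P\,\tau=\pi\rho$ in $\Ho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the commutative diagram
$$\xymatrix{
\M(F,F')\ar[r]\ar[d]\ar@{}[rd]|{(Q)}&\M(1_\B,F')\ar[r]^-{\pi'}_-{\sim}\ar[d]&\nabla\A'\ar[d]^{\nabla F'}\\
\M(F,1_\B)\ar[r]\ar[d]_{\pi}^{\wr}&\M\B\ar[r]^-{\pi'}_-{\sim}\ar[d]_{\pi}^{\wr}&\nabla\B\\
\Delta\A\ar[r]^{\Delta F}&\Delta\B.}$$
Its squares are pullbacks by \eqref{base}, and the marked maps are weak equivalences by Corollary \ref{path}.

$(i)$ Map the upper left corner of $(Q)$ by $\lambda$, the upper right corner by $\kappa\pi'$, and the two lower corners by $\pi$. This is an isomorphism in $\Ho$ from $(Q)$ to the square \eqref{square}. Indeed, the faces containing $\BB P$ and $\BB P'$ commute by Lemma \ref{comp}, and those containing $\BB F$ and $\BB F'=\kappa\,\nabla F'\,\kappa^{-1}$ commute by the diagram. Lemma \ref{transport} now provides a homotopy with which \eqref{square} is a homotopy pullback if and only if $(Q)$ is homotopy cartesian.

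Duality transposes $(Q)$ and exchanges B$_l$ with B$_o$, so it suffices to prove the assertions about B$_o$. By the naturality of $\kappa$, this property says that every $\nabla p^*$ is a weak equivalence. Put $Z=\M(1_\B,F')$, so that $Z|_x=\nabla(x\dn F')$ for each simplex $x$ of $\Delta\B$. The left rectangle of the diagram is the pullback of $\pi:Z\to\Delta\B$ along $\Delta F$, and it is homotopy cartesian if and only if $(Q)$ is.

$(ii)$ Suppose that $F'$ has property B$_o$. For $\sigma:[m]\to[p]$, the map $Z|_{x\sigma}\to Z|_x$ is induced by the 2-functor $\bar\sigma:x\sigma\dn F'\to x\dn F'$, $(i,f,a')\mapsto(\sigma i,f,a')$. We have
$$R\,\bar\sigma\,J_0=R\,J_{\sigma0}=x_{0,\sigma0}^*.$$
By Lemma \ref{adj} and B$_o$, it follows that $\nabla\bar\sigma$ is a weak equivalence. So $Z\to\Delta\B$ is locally constant, and the left rectangle is homotopy cartesian by Lemma \ref{fib}$(ii)$.

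The Mayer--Vietoris sequence is the one attached to any homotopy pullback \cite{DR}. It is the homotopy sequence of the fibration $\BB\A\times^{\mathrm h}_{\BB\B}\BB\A'\to\BB\A\times\BB\A'$, with the two base points in $\BB\B$ joined by the track of $(a,1,a')$ under the homotopy.

$(iii)$ Factor $Z\to\Delta\B$ as a weak equivalence $Z\to Y$ followed by a Kan fibration. The hypothesis for $F=b$ says that $Z|_b\to Y|_b$ is a weak equivalence. Given $p:b_0\to b_1$, let $x:[1]\to\B$ be the normal lax functor with $x_{01}=p$. For $i=0,1$ we have a commutative square
$$\xymatrix{Z|_{b_i}\ar[r]^{\nabla J_i}\ar[d]_{\wr}&Z|_x\ar[d]\\ Y|_{b_i}\ar[r]^{\sim}&Y|_x.}$$
Since $\nabla J_0$ is a weak equivalence, the square for $i=0$ shows that $Z|_x\to Y|_x$ is one. The square for $i=1$ then shows that $\nabla J_1$ is one. Hence so is $\nabla p^*=\nabla R\,\nabla J_1$.
\end{proof}

Taking one of the two functors to be an object recovers the bicategorical Theorem B of \cite{CCH}.

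\begin{corollary}
If $F$ has property $\mathrm B_l$, then $\BB(F\dn b)\to\BB\A\to\BB\B$ is a homotopy fibre sequence for every object $b$. If $F'$ has property $\mathrm B_o$, the same holds for $\BB(b\dn F')\to\BB\A'\to\BB\B$.
\end{corollary}

\section{Appendix: Proof of Lemma \ref{model}}

For a lax functor $F$, define $S:\A\to F\dn\B$ by
$$Sa=(a,1_{Fa},Fa),\qquad Su=(u,1_{Fu},Fu),\qquad S\alpha=(\alpha,F\alpha).$$
The middle components of $Sv\circ Su$ and of $1_{Sa}$ are the structure 2-cells $\widehat F$. Hence the pairs $(1,\widehat F)$ are 2-cells $Sv\circ Su\Rightarrow S(vu)$ and $1_{Sa}\Rightarrow S1_a$. They make $S$ a lax functor, since the axioms hold componentwise, and we have $PS=1_\A$ and $P'S=F$.

By Lemma \ref{comp} and Corollary \ref{path}, $\BB P$ is invertible in $\Ho$. As $P$ is a 2-functor, $\BB'P$ is invertible too. Functoriality then gives
$$\BB F=\BB P'\,(\BB P)^{-1},\qquad\BB'F=\BB'P'\,(\BB'P)^{-1}.$$
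The right-hand sides involve only 2-functors, so they correspond under the given isomorphisms.

For an oplax functor $F'$, use the dual oplax functor $S':\A'\to\B\dn F'$, which satisfies $P'S'=1_{\A'}$ and $PS'=F'$. The map $\BB P'$ is invertible by the same two results. So $\BB F'=\BB P\,(\BB P')^{-1}$, and likewise for $\BB'$. \qed

\end{document}
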